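\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tu}{\mathcal{T}}
\newcommand{\ta}{\mathcal{Q}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\aTr}{\overline{\mathrm{Tr}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
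\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}

\title{\textbf{Recurrence for Lorentz tubes without hyperbolicity or finite horizon}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the billiard in a planar tube whose cells carry a stationary random configuration of piecewise smooth convex scatterers. If the geometric complexity of a cell has finite mean, then almost every tube is recurrent outside the straight empty strips that it may contain. Polygons with arbitrary angles, cusps and infinite horizon are all allowed. It follows that every tube built from a compact family of obstructing cells is recurrent. An example shows that the integrability assumption cannot be dropped.
\end{abstract}

\bigskip

{\bfseries
A particle in a straight empty channel never comes back. It has been known for some time that it does come back if the channel is filled with random obstacles that defocus its motion at a uniform rate. We show that defocusing is unnecessary: obstacles of bounded average complexity are enough, even if they are flat mirrors. On the other hand, rare and very intricate arrangements of mirrors can guide a beam through a disordered channel forever.
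}

\section{Introduction}

A \emph{Lorentz tube} (LT) is a billiard in an infinite chain of congruent cells, each containing some convex scatterers. When the contents of the cells are drawn once and for all from a stationary law, one speaks of a \emph{quenched random} LT. The Liouville measure is infinite, so the first question about such a system is whether it is recurrent.

Cristadoro, Lenci and Seri \cite{cls} proved almost sure recurrence under conditions that make the billiard uniformly hyperbolic. The curved pieces of the boundary must have curvature bounded below. The time between two collisions with them must be bounded above and below, and so must the number of flat collisions in between be bounded above. Every cell must also be able to transmit and to reflect the particle. The result was carried to higher dimension in \cite{sldc}. Lenci and Troubetzkoy \cite{lt} treated some dispersing tubes with unbounded free flight, provided that they contain arbitrarily long periodic stretches of finite horizon. For dispersing systems of this kind recurrence implies ergodicity and $K$-mixing \cite{l1,cl}, and it is described in \cite{cl} as the hardest hypothesis to verify.

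Polygonal tubes have no hyperbolicity and have been studied separately, mostly in the periodic case \cite{cg,fu}. There recurrence is deduced from ergodic properties of a compact quotient, such as those given by \cite{kms} for rational angles.

Our main result, Theorem \ref{thm-main}, covers both kinds of tubes and their mixtures. In words:
\begin{quote}
\emph{If the complexity of a cell has finite mean, then almost every LT is recurrent, unless a connected component of its table is a straight empty strip.}
\end{quote}
The exception is plainly necessary. No condition on the horizon, the corners or the transmission of a cell is imposed, and curved pieces need not be present. We deduce that ``almost every'' can be replaced by ``every'' when the cells come from a compact family of obstructing cells (Theorem \ref{thm-every}). In particular, every connected periodic polygonal channel other than a strip is recurrent, whatever its angles.

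One would like to remove the integrability assumption too. This can be done for independent cells (Corollary \ref{cor-iid}), but we show that it is impossible in general (Theorem \ref{thm-counter}). We do not know whether the first moment is the exact threshold. We work in the plane only, and we make no claim about ergodicity, which can fail for polygonal tubes \cite{fu}.

As in \cite{cls}, we pass to the point of view of the particle. This system need not be ergodic here, so we study directly the set of trajectories with positive drift.

We first show that these trajectories avoid the curved boundary. This is a version of Sinai's fundamental theorem \cite{si}, close in spirit to the work of Chernov and Sim\'anyi \cite{cs}. Stable manifolds are replaced by vector fields whose divergence is a measure, and the Hopf argument by a computation of div--curl type \cite{ta}.

We then show that trajectories which meet only flat pieces carry no current. The mechanism of this step is not ours. It is adapted from the proof that irrational triangular billiards are ergodic \cite{oai}, which builds on the analysis of angular Fourier modes by Forni and Moll \cite{fm}; see also \cite{rrw} for a related use of these modes. We give a complete proof, since we need it for an infinite random surface with curved ends.

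Section \ref{sec-pre} describes the tubes, and Section \ref{sec-rec} recalls what we need about recurrence. In Section \ref{sec-povp} the main theorem is reduced to the two statements above, which are proved in Sections \ref{sec-curved} and \ref{sec-flat}. Section \ref{sec-ext} contains the extensions and the counterexample.

\section{Preliminaries and main assumptions}
\label{sec-pre}

Fix a closed polygon $C_0$ and a translation $\tau$ such that the \emph{cells} $C_n:=\tau^nC_0$ have disjoint interiors and consecutive cells share a side. We take $\tau$ to be the horizontal translation by $1$, and write $\chi$ for the abscissa. The \emph{tube} $\tu:=\bigcup_nC_n$ lies in a horizontal strip.

Each element $\omega$ of a standard Borel space $\Omega$ determines finitely many \emph{scatterers} $\mO_i(\omega)\subset C_0$. These are compact convex sets whose interiors are non-empty and pairwise disjoint. They may touch each other and $\partial C_0$, so non-convex polygons and random walls are included. The \emph{table} of $\ell=(\ell_n)\in\Omega^\Z$ is the open set
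\[
\ta=\ta_\ell:=\operatorname{int}\tu\setminus\bigcup_{n,i}\tau^n\mO_i(\ell_n).
\]
All data depend measurably on $\omega$, and $\ell$ has law $\Pi$. We assume:
\begin{itemize}
\item[(B1)] $\Pi$ is invariant under the left shift $\sigma$.
\item[(B2)] For every $\omega$, the set $\partial C_0\cup\bigcup_i\partial\mO_i(\omega)$ is a finite union of compact $C^3$ arcs which meet only at their endpoints. Each arc is either a segment (\emph{flat}) or has curvature $\kappa>0$ everywhere (\emph{curved}).
\end{itemize}
With $r$ denoting arclength, the \emph{complexity} of $\omega$ is
\[
K(\omega):=\#\{\mbox{arcs}\}+\sum_{\mathrm{curved\ arcs}}\int|(\log\kappa)'|\,dr .
\]
Our last assumption is:
\begin{itemize}
\item[(B3)] $\int K(\ell_0)\,d\Pi<\infty$.
\end{itemize}
Assumptions (A2) and (A4) of \cite{cls} make $K$ bounded, provided that the $C^3$ pieces there are understood to have uniformly bounded $C^3$ norm, as distortion estimates require. Their (A3) and (A5) have no counterpart here.

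The endpoints of the arcs, in all cells, are the \emph{vertices}. The components of $\partial\ta$ minus the vertices are the \emph{sides}. The length and total curvature of an arc are bounded by a constant, by convexity.

\begin{definition}
A \emph{lane} is a connected component of $\ta$ of the form $\R\times(b_1,b_2)$.
\end{definition}

\begin{lemma}\label{lem-lane}
A component $U$ of $\ta$ whose sides are all segments parallel to one vector $J\neq0$ is a lane.
\end{lemma}

\proof Almost every line parallel to $J$ misses $\partial U$, so it lies in $U$ or misses $U$. Hence $J$ is horizontal and $U$ has full measure in a strip $\R\times(b_1,b_2)$. The complement of $\ta$ is the closure of its interior, so it does not meet this strip. \qed

We write $v=(\cos\theta,\sin\theta)$ for the velocity, $\phi^t$ for the billiard flow and $dq\,d\theta$ for the Liouville measure. The collision space $\mM$ consists of the pairs $(r,\ph)$, where $r$ is a point of a side and $\ph\in(-\pi/2,\pi/2)$ is the angle of the outgoing velocity with the normal. The collision map $T$ preserves $d\mu=\cos\ph\,dr\,d\ph$, and $I(r,\ph):=(r,-\ph)$ conjugates $T$ to $T^{-1}$; see \cite{cm}.

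A flight is called \emph{regular} if it is not horizontal and first meets $\partial\ta$ transversally, at a point of a side. Almost every trajectory has only regular flights, and finitely many of them in bounded time. (Accumulations are excluded by Poincar\'e's theorem, applied in a bounded region.)

\section{Recurrence}
\label{sec-rec}

\begin{definition}
The billiard is \emph{recurrent} on an invariant set if, for every measurable subset $B$, almost every point of $B$ returns to $B$ at arbitrarily large times. The LT is recurrent if this holds on the whole phase space.
\end{definition}

\begin{lemma}\label{lem-escape}
The billiard is recurrent on an invariant set if almost no point $x$ of that set satisfies $|\chi(\phi^tx)|\to\infty$ as $t\to+\infty$.
\end{lemma}

\proof Let $B$ be a wandering set for $\phi^1$ and let $G$ be the part of phase space over a bounded region. The integral of $\sum_{n\ge0}1_G\circ\phi^n$ over $B$ is at most the measure of $G$. So almost every orbit of $B$ eventually leaves every bounded region. \qed

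For $a<b$, the \emph{transmission} $\Tr_\ell(a,b)$ is the flux of the vectors based on the line $\chi=a$ whose trajectories reach $\chi=b$ before returning to $\chi=a$. Here flux means the usual invariant measure on a cross section, and we disregard the countably many lines that contain a vertical side. By time reversal, the crossings from right to left have the same flux. Assigning to a crossing its first crossing of a smaller interval is injective and preserves flux, so
\begin{equation}\label{mono}
\Tr_\ell(a,b)\le\Tr_\ell(a',b')\qquad\mbox{if }[a',b']\subset[a,b].
\end{equation}
An escaping orbit crosses each distant vertical line for a last time. By Lemma \ref{lem-escape}, therefore,
\begin{equation}\label{crit}
\ell\mbox{ is recurrent}\iff\Tr_\ell(a,+\infty)=\Tr_\ell(-\infty,a)=0\ \mbox{ for all }a.
\end{equation}
Criteria of this type are used in \cite{lt}.

We also need Atkinson's theorem \cite{at}, combined with the ergodic decomposition. It takes the place of the theorem of Schmidt used in \cite{cls}.

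\begin{theorem}\label{thm-atk}
Let $S_n$ be the Birkhoff sums of an integrable real function over an automorphism of a standard finite measure space. Then $\liminf|S_n|=0$ almost everywhere on the set where $S_n/n\to0$.
\end{theorem}

\section{The point of view of the particle}
\label{sec-povp}

A family of sets, functions or measures indexed by $\ell$ is called \emph{stationary} if it is measurable and replacing $\ell$ with $\sigma\ell$ translates it by $\tau^{-1}$. The \emph{intensity} of a stationary measure is the expectation of its mass over the window $0\le\chi<1$. If mass is moved by a stationary rule, the intensity does not change. To see this, split the mass according to the number of windows it travels and apply (B1). We refer to this fact as \emph{mass transport}. By (B3), the number of vertices, the length of $\partial\ta$, its total curvature and the variation of $\log\kappa$ all have finite intensity.

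Let $\Sigma$ be the set of pairs $(x,\ell)$ with $x\in\mM_\ell$ and $0\le\chi(x)<1$, with the finite measure $d\lambda=d\mu\,d\Pi$. The map
\[
F(x,\ell):=(\tau^{-n}Tx,\sigma^n\ell),\qquad n=\lfloor\chi(Tx)\rfloor,
\]
is invertible and preserves $\lambda$. The displacement $e:=\chi\circ T-\chi$ is bounded by the free flight, whose $\lambda$-integral is the intensity of the Liouville measure. So $e$ is integrable, and the \emph{drift}
\[
D(x):=\lim_{n\to\infty}\chi(T^nx)/n
\]
exists almost everywhere. Forward and backward Birkhoff averages agree, hence $D\circ I=-D$. We regard $D$ as an invariant function for the flow as well.

\begin{proposition}\label{prop-red}
If $D\le0$ almost everywhere outside the lanes, then almost every LT is recurrent outside its lanes.
\end{proposition}

\proof Since $D\circ I=-D$, we have $D=0$ almost everywhere outside the lanes. Apply Theorem \ref{thm-atk} and Lemma \ref{lem-escape}. \qed

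The hypothesis will follow from two results, both under (B1)--(B3).

\begin{theorem}\label{thm-curved}
For almost every $\ell$, almost no trajectory with $D>0$ hits a curved side.
\end{theorem}

\begin{theorem}\label{thm-flat}
Let $A$ be a stationary flow-invariant set, almost none of whose trajectories hits a curved side. For almost every $\ell$, the current
\[
J(q):=\int1_A(q,\theta)\,v\,d\theta
\]
is almost everywhere constant on each component of $\ta$, and it is parallel to all the flat sides of that component.
\end{theorem}

Granting them, we obtain the main result.

\begin{theorem}\label{thm-main}
Under assumptions \emph{(B1)--(B3)}, for $\Pi$-almost every $\ell$ the billiard is recurrent on the complement of the lanes. In particular, almost surely, the LT is recurrent if and only if it has no lane.
\end{theorem}

\proof Let $A$ be the part of $\{D>0\}$ outside the lanes. By Theorem \ref{thm-curved}, Theorem \ref{thm-flat} applies to $A$. We claim that $J=0$.

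As $q$ approaches a point of a curved side, the set of directions whose forward and backward rays both miss that side has measure tending to $0$. So $J=0$ in every component that has a curved side. A component with only flat sides and $J\ne0$ would be a lane, by Lemma \ref{lem-lane}, and $J$ vanishes in the lanes by the choice of $A$. This proves the claim.

Integrating along flights and using mass transport, the intensity of the horizontal component of $J$ equals $\int_Ae\,d\lambda=\int_AD\,d\lambda$. Since $D>0$ on $A$, we get $\lambda(A)=0$, and Proposition \ref{prop-red} applies. Finally, a lane is not recurrent, because the horizontal velocity is constant in it. \qed

\section{Curved sides}
\label{sec-curved}

We begin with two facts about planar vector fields. Divergences are taken in the sense of distributions, and $\mH^1$ is the length measure.

\begin{lemma}\label{lem-remove}
Let $V$ be a locally bounded vector field on an open set $O$. Let $N\subset O$ be relatively closed and locally contained in a finite union of $C^1$ arcs. Suppose that, on $O\setminus N$, $\dv V$ is a measure dominated by a locally finite measure on $O$. Then $\dv V$ is a locally finite measure on $O$, and on $N$
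\[
|\dv V|\le2b\,\mH^1,\qquad b(z):=\mathop{\mathrm{ess\,lim\,sup}}_{x\to z}|V(x)\cdot n(z)|,
\]
where $n(z)$ is the unit normal to the arcs, defined $\mH^1$-almost everywhere up to sign.
\end{lemma}

\proof Work locally, and let $\Gamma$ be the union of the arcs. Let $\psi_\rho$ be the function of the distance from $\Gamma$ that grows linearly from $0$ at distance $\rho$ to $1$ at distance $2\rho$. Let $\rho\to0$ in
\[
\dv(\psi_\rho V)=\psi_\rho\dv V+V\cdot\nabla\psi_\rho .
\]
The first term on the right tends to the restriction of $\dv V$ to the complement of $\Gamma$. The measures $|\nabla\psi_\rho|\,dx$ tend weakly to $2\mH^1$ on $\Gamma$. Near $\mH^1$-almost every $z\in\Gamma$, the direction of $\nabla\psi_\rho$ is close to $\pm n(z)$. This bounds the limit of the second term. \qed

The next lemma replaces the Hopf argument.

\begin{lemma}\label{lem-hopf}
Let $O\subset\R^2$ be open and connected, and let $E\subset O$ be measurable. Suppose that, for both $h=1_E$ and $h=1-1_E$ and for both signs, there is a measurable function $m$ with the following properties. It is locally bounded between two positive constants, and the divergence of $h\,(1,\pm m)$ is a locally finite measure whose singular part is carried by countably many $C^1$ arcs with slope of sign $\pm$. Then $E$ or $O\setminus E$ is null.
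\end{lemma}

\proof Take a smooth cutoff $\vartheta\ge0$ with compact support in $O$. Using the given fields, set $V:=\vartheta\,1_E\,(1,-m)$, $V':=\vartheta\,(1-1_E)(1,m')$ and
\[
\Xi(y):=\int\big[V_1(x)V'_2(x+y)-V_2(x)V'_1(x+y)\big]dx .
\]
For smooth fields, integration by parts gives
\[
\partial_1\Xi=-\!\int\big[V'_2\dv V+V_2\dv V'\big],\qquad
\partial_2\Xi=\int\big[V'_1\dv V+V_1\dv V'\big],
\]
with $V'$ evaluated at $x+y$. By mollification, $\Xi$ is Lipschitz for our fields too. Moreover $\Xi(0)=0$, and the integrand is at least a positive constant times
\[
\vartheta(x)\,\vartheta(x+y)\,1_E(x)\,\big(1-1_E(x+y)\big).
\]
Using both $y$ and $-y$, we find that $\int|1_E(x+y)-1_E(x)|\,dx=O(|y|)$ on compact sets. Thus $E$ has locally finite perimeter.

By De Giorgi's theorem \cite[Thm.~3.59]{afp}, the perimeter measure is $\mH^1$ on the reduced boundary $\partial^*E$, and at each $z\in\partial^*E$ the blow-up of $E$ is a half-plane. Let $N$ be the set of those $z$ for which the edge of this half-plane is vertical or has slope $\ge0$. Put $W:=1_E\,(1,-m)$.

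Suppose that $|\dv W|(B_\rho(z))=o(\rho)$ at some $z\in N$. A weak-$*$ limit of blow-ups of $W$ at $z$ is then divergence-free. It vanishes on one side of the edge. On the other side, its normal component has constant sign and is bounded away from $0$. This is impossible.

Hence $|\dv W|$ has positive upper $1$-density at every point of $N$. By \cite[Thm.~2.56]{afp}, $\mH^1$ on $N$ is absolutely continuous with respect to $|\dv W|$. As $N$ has zero area, $\mH^1$-almost all of it lies on countably many arcs of negative slope. But $\partial^*E$ is tangent to such an arc at almost every common point, so $\mH^1(N)=0$.

We have shown that $\partial^*E$ has negative slope almost everywhere. By symmetry it has positive slope almost everywhere. So the perimeter of $E$ is zero. \qed

\proofof{Theorem \ref{thm-curved}} We construct stable vector fields with controlled divergence, and apply Lemma \ref{lem-hopf} to $\{D>0\}$.

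\step{1. A stable vector field.}
Fix $c\in(0,1)$ and put $\beta:=1+2c^2$. Below, $C$ denotes constants that depend only on $c$. Let $\mN\subset\mM$ be the open set of those $(r,\ph)$ such that $r$ lies on a curved side, $\kappa(r)>c$, and $r$ is farther than $c$ from the complement of that side in $\partial\ta$. Flights to and from $\mN$ are longer than $c$.

Let $U_n\subset\mN$ be the open set, of full measure, where the first $n$ flights are regular. For $x\in U_n$ write $x_k=(r_k,\ph_k):=T^kx$, let $t_k$ be the length of the flight from $x_k$, and set
\[
R_k:=2\kappa(r_k)/\cos\ph_k,\qquad N_k:=\#\{1\le j\le k: x_j\in\mN\}.
\]
We describe a tangent vector at $x_k$ by
\[
\xi_k:=(-1)^k\cos\ph_k\,\delta r_k,\qquad
\zeta_k:=-(-1)^k\big(\delta\ph_k+\kappa(r_k)\,\delta r_k\big).
\]
Up to sign, these are the transversal displacement and the rotation of the outgoing ray, and the area form of $\mu$ is $d\xi\wedge d\zeta$. The linearized dynamics \cite[Ch.~3]{cm} reads
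\begin{equation}\label{lin}
\zeta_{k-1}=\zeta_k+R_k\xi_k,\qquad\xi_{k-1}=\xi_k+t_{k-1}\zeta_{k-1}.
\end{equation}
We also have
\begin{equation}\label{var}
|\delta\ph_k|=\frac{|\zeta_{k-1}+\zeta_k|}2,\qquad
|\delta t_k|\le\frac{|\xi_k|}{\cos\ph_k}+\frac{|\xi_{k+1}|}{\cos\ph_{k+1}} .
\end{equation}

Fix $n\ge1$. Let $Z'$ be the $C^1$ vector field on $U_n$ determined by $(\xi_n,\zeta_n)=(1,0)$. It is the pull-back of the translation of rays parallel to themselves, so it preserves $\mu$. Let $\Lambda$ be its component $\xi_0$, and put $Z:=Z'/\Lambda$. From now on $\xi_k,\zeta_k$ refer to $Z$, so that $\xi_0=1$.

By (\ref{lin}), both $\xi_k>0$ and $\zeta_k\ge0$ are non-increasing in $k$. If $x_k\in\mN$, then $\xi_{k-1}\ge\beta\xi_k$ when $k\ge1$, and $\zeta_k\le\xi_k/t_k\le\xi_k/c$ when $k<n$. Therefore
\begin{equation}\label{contr}
\xi_k\le\beta^{-N_k},\qquad\zeta_k\le c^{-1}\beta^{-N_k}.
\end{equation}
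In the coordinates $(r,\ph)$,
\[
V_n:=\cos\ph\;Z=(1,-m_n),\qquad m_n=\kappa+\zeta_0\cos\ph\in[\kappa,\kappa+1/c].
\]

\step{2. Its divergence on $U_n$.}
Since $Z'$ preserves $\mu$, we have $\dv V_n\,dr\,d\ph=-Z(\log\Lambda)\,d\mu$. By (\ref{lin}), $\Lambda$ is a polynomial in the $t_k$ and $R_k$, with non-negative coefficients and of degree at most one in each variable. Also, $\xi_0$ is a non-negative combination of $\xi_k$ and $\zeta_k$, in which $t_k$ enters only through $\xi_k=\xi_{k+1}+t_k\zeta_k$. Hence
\[
0\le R_k\frac{\partial\log\Lambda}{\partial R_k}\le1,\qquad
0\le\frac{\partial\log\Lambda}{\partial t_k}\le\frac{\zeta_k}{\xi_k}.
\]
On flat sides $R_k\equiv0$. On curved sides, (\ref{var}) gives
\[
\frac{|\delta R_k|}{R_k}\le\frac{|(\log\kappa)'(r_k)|\,\xi_k+\zeta_{k-1}}{\cos\ph_k}.
\]
It also gives $(\zeta_k/\xi_k)|\delta t_k|\le\zeta_k(1/\cos\ph_k+1/\cos\ph_{k+1})$. Put $\psi:=1+|(\log\kappa)'|$ on curved sides and $\psi:=1$ on flat ones. Using (\ref{contr}) and $N_{k+1}\le N_k+1$, we obtain
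\begin{equation}\label{dist}
|Z\log\Lambda|\le C\sum_{k=0}^n\beta^{-N_k}\frac{\psi(r_k)}{\cos\ph_k}.
\end{equation}

\step{3. A dominating measure.}
The vectors of $\mM$ whose flight is not regular are of two kinds.
\begin{itemize}
\item[(a)] The flight is not horizontal, and its first contact with $\partial\ta$ is at a vertex or is a tangency with a curved side. These vectors lie on curves made of the rays through a given vertex, or tangent to a given side. We put on them the measure $|d\theta|$.
\item[(b)] The flight is horizontal. We put on these vectors the measure $|dp|$, where $p$ is the height of the ray.
\end{itemize}
Let $\nu$ be the sum of these measures and of $\psi\,dr\,d\ph$. Each vertex accounts for mass at most $2\pi$, and each curved side for at most twice its total curvature in (a). The mass in (b) is bounded by the length of the sides. By (B3) and mass transport, $\nu$ has finite intensity.

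Define a measure on $\mN$, independent of $n$, by
\[
\Delta(B):=\sum_{k\ge0}\int_{T^k(B\cap U_k)}\beta^{-N_k(T^{-k}y)}\,d\nu(y).
\]
For a given $y$, the successive visits of its backward orbit to $\mN$ have distinct values of $N_k$. So $y$ sends out a total weight of at most $\sum_{j\ge0}\beta^{-j}$. By mass transport, $\Delta$ has finite intensity. Almost surely, then, it is locally finite.

The singular part of $\Delta$ is carried by the preimages of the curves in (a) and (b). The tangent vectors to these curves are proportional to $(\xi,\zeta)=(s,1)$ in case (a), where $s>0$ is the distance to the point of contact, and to $(1,0)$ in case (b). By (\ref{lin}), the preimages are countably many $C^1$ arcs of negative slope.

\step{4. The divergence on $\mN$.}
We claim that, for every locally constant $h:U_n\to[0,1]$,
\begin{equation}\label{dom}
|\dv(hV_n)|\le C\Delta\quad\mbox{on }\mN .
\end{equation}
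On $U_n$ this follows from (\ref{dist}) and the invariance of $\mu$. We extend it from $U_{k+1}$ to $U_k$, for $k=n-1,\dots,0$, by two applications of Lemma \ref{lem-remove}.

First we add the points $z\in U_k$ such that $T^kz$ is of kind (a). Near such a point the flights from $x_k$ are bounded, so only finitely many vertices and sides are involved, as the lemma requires. Since $T^k$ preserves the area form, the flux element of $V_n(x)$ across the curve through $z$ is
\[
|\xi_k-s\zeta_k|\,|d\theta|,
\]
up to an error that vanishes as $x\to z$. For $x\in U_n$ near $z$, the flight from $x_k$ is unobstructed until it is close to the point of contact, so $s\le2t_k$. As $t_k\zeta_k\le\xi_k$, we get $|\xi_k-s\zeta_k|\le\xi_k$.

Next we add the points $z\in U_k$ such that $T^kz$ is of kind (b). They form a curve, across which the flux element is $\zeta_k|dp|$.

In both cases $N_k(x)\ge N_k(z)$ for $x$ near $z$, because $\mN$ is open. By (\ref{contr}), the new contribution is dominated by $C$ times the $k$-th term of $\Delta$. This proves (\ref{dom}).

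\step{5. Conclusion.}
Let $i_n(x)$ be the abscissa of the midpoint of the side containing $r_n$. It is locally constant on $U_n$, and $i_n/n\to D$ almost everywhere. For all but countably many $b$, the indicators of $\{i_n>bn\}$ converge almost everywhere to that of $\{D>b\}$.

Pass to weak-$*$ limits in (\ref{dom}), first as $n\to\infty$ and then as $b\downarrow0$. For $E=\{D>0\}$ we obtain a field $1_E\,(1,-m)$, with $\kappa\le m\le\kappa+1/c$, whose divergence is dominated by $C\Delta$. The same argument applies to the sets $\{D\le0\}$, $\{D<0\}$ and $\{D\ge0\}$. Reflect the last two fields by $I$. Since $D\circ I=-D$, this gives fields $1_E\,(1,+m)$ for $E=\{D>0\}$ and $E=\{D\le0\}$, and the singular parts of their divergences are carried by arcs of positive slope.

By Lemma \ref{lem-hopf}, the indicator of $\{D>0\}$ is locally constant in $\mN$, modulo null sets. Letting $c\to0$ along a sequence, it is constant on $\gamma\times(-\pi/2,\pi/2)$ for every curved side $\gamma$. This rectangle is invariant under $I$, which maps $\{D>0\}$ onto a disjoint set. So the constant is $0$. \qed

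\section{Flat sides}
\label{sec-flat}

\proofof{Theorem \ref{thm-flat}} As mentioned in the introduction, we follow the strategy of \cite{oai,fm}.

\step{1. The double.}
Glue two copies of $\ta$, with opposite orientations, along the flat sides. The result is an oriented flat surface $S$, which is incomplete at the vertices and at the curved sides. Let $f$ be the lift of $1_A$ to its unit tangent bundle. After discarding a null set, $f$ is the indicator of a union of complete geodesics.

In oriented Euclidean charts put
\[
X:=\cos\theta\,\partial_1+\sin\theta\,\partial_2,\qquad
Y:=-\sin\theta\,\partial_1+\cos\theta\,\partial_2 .
\]
These fields are globally defined and commute. Their partially defined flows $\Phi^t$ and $\Psi^s$ preserve volume, and $Xf=0$. Write
\[
X=\eta_++\eta_-,\qquad Y=i(\eta_+-\eta_-),\qquad
\eta_\pm=\tfrac12e^{\pm i\theta}(\partial_1\mp i\partial_2).
\]
If $u_j$ denotes the component of $u$ proportional to $e^{ij\theta}$, then $\eta_\pm$ shifts the index $j$ by $\pm1$.

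Let $L^2$ be the Hilbert space of stationary functions, in which $\langle u,w\rangle$ is the intensity of $u\bar w$. Let $\mD$ be the set of those $u$ such that all $X^aY^bu$ belong to $L^2$ and the support of $u$ is compact over each bounded region of the plane. For $u\in\mD$ and $w,Xw,Yw\in L^2$ we have
\[
\langle\eta_\pm u,w\rangle=-\langle u,\eta_\mp w\rangle .
\]
Indeed, one can compute intensities with a smooth partition of unity $\vartheta(\chi+n)$, $n\in\Z$, and the terms containing $\vartheta'$ cancel by stationarity. As $\eta_+$ and $\eta_-$ commute, we may define
\[
\mE_j(u,w):=\langle\eta_+u_j,\eta_+w_j\rangle=\langle\eta_-u_j,\eta_-w_j\rangle
\]
whenever $u\in\mD$ and $w_j,\eta_\pm w_j\in L^2$. For $u\in\mD$,
\[
\operatorname{Re}\langle(Xu)_j,-i(Yu)_j\rangle=\mE_{j-1}(u,u)-\mE_{j+1}(u,u).
\]
Summing over $j=m+1,m+3,\dots$ gives
\begin{equation}\label{energy}
\mE_m(u,u)\le\|Xu\|\,\|Yu\|\qquad\mbox{for all }m .
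\end{equation}

\step{2. Most geodesics have room around them.}
Let $0<\eps<1\le L$ and $\delta:=\eps L$. Call $x$ \emph{good} if $\Psi^s\Phi^tx$ is defined for $|t|\le2L$ and $|s|\le2\eps$. Let $h$ be the restriction of $f$ to the good vectors. We claim that
\begin{equation}\label{bad}
\|f-h\|^2\le C\delta ,
\end{equation}
where $C$, here and below, does not depend on $\eps$ or $L$.

Suppose that $f(x)=1$ and $x$ is not good. Widen the rectangle around the geodesic segment $\{\Phi^tx\}_{|t|\le2L}$ until it first ceases to be defined. Then, for some $|t|\le2L$ and $|s|\le2\eps$, the perpendicular geodesic from $\Phi^tx$ leaves $S$ at time $s$, at a point $z\in\partial\ta$. So $x=\Phi^{-t}\Psi^{-s}y$ for a vector $y$ based at $z$. There are three cases.
\begin{itemize}
\item[(i)] $z$ is a vertex. Reflections in the flat sides ending at $z$ preserve the modulus of the angular momentum about $z$, so the last part of the perpendicular geodesic is a straight segment. The parameters are $(t,s,\theta)$, and the total volume is at most $C\eps L$ per vertex.
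\item[(ii)] $z$ is on a curved side and $|t|<2L$. Then $y$ is tangent to the side, because the open rectangle does not meet it. The parameters are $(t,s,r)$, and the volume is at most $C\eps L\int\kappa\,dr$.
\item[(iii)] $z$ is on a curved side and $|t|=2L$. The parameters are $(s,r,\theta)$, and the volume is at most $C\eps\int dr$.
\end{itemize}
For the volumes, note that in a developed chart the base point of $x$ is $z-tv-sv^\perp$, so the three Jacobians are $1$, $\kappa$ and at most $1$. Now (\ref{bad}) follows from (B3) and mass transport.

\step{3. Smoothing.}
Let $k$ be a smooth even probability density supported in $[-1,1]$, and let $k_a(t):=k(t/a)/a$. Define
\[
\mathsf Pw:=\int k_L(t)\,w\circ\Phi^{-t}\,dt,\qquad
\mathsf Rw:=\int k_\eps(s)\,w\circ\Psi^{-s}\,ds,
\]
where an undefined composition counts as $0$. Define $\mathsf P'$ and $\mathsf R'$ likewise, with the derivatives of the kernels.

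The operators $\mathsf P,\mathsf R$ are contractions of $L^2$. Moreover $\|\mathsf P'\|\le C/L$, $\|\mathsf R'\|\le C/\eps$, and $\mathsf R'$ is skew-adjoint. We have $\mathsf Pf=f$ and $\mathsf P'f=0$. For each $w\in L^2$, the function $w\circ\Psi^{-s}$ tends to $w$ as $s\to0$. Since $\int k'=0$, it follows that
\begin{equation}\label{small}
\|\mathsf Rw-w\|\to0,\qquad\eps\|\mathsf R'w\|\to0\qquad(\eps\to0).
\end{equation}

Set $u:=\mathsf R\mathsf Ph$. The two flows commute on the rectangle of a good vector, so derivatives of $u$ fall on the kernels. An immersed disc of radius $\eps$ surrounds each point where $u\ne0$. Thus $u\in\mD$, and
\[
Xu=\mathsf R\mathsf P'(h-f),\quad
Yu=\mathsf R'f+\mathsf R'\mathsf P(h-f),\quad
YXu=\mathsf R'\mathsf P'(h-f).
\]
Keep $\delta$ fixed and let $\eps\to0$, with $L=\delta/\eps$. From (\ref{bad}) and (\ref{small}) we get
\[
\|u-f\|\le C\sqrt\delta+o(1),\qquad
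\|Xu\|\le\frac{C\eps}{\sqrt\delta},\qquad
\|Yu\|\le\frac{C\sqrt\delta+o(1)}\eps ,
\]
and, for each fixed $w\in L^2$,
\[
|\langle YXu,w\rangle|\le\frac{C\eps}{\sqrt\delta}\,\|\mathsf R'w\|=o(1).
\]
Take $w:=f_3+f_7+f_{11}+\cdots$. Letting $\delta\to0$ slowly enough, we obtain a sequence $u^{(n)}\in\mD$ such that
\begin{equation}\label{seq}
u^{(n)}\to f\ \mbox{ in }L^2,\qquad
\|Xu^{(n)}\|\,\|Yu^{(n)}\|\le C,\qquad
\langle YXu^{(n)},w\rangle\to0 .
\end{equation}

\step{4. Conclusion.}
By (\ref{energy}) and (\ref{seq}), for every $j$ the functions $\eta_\pm u^{(n)}_j$ converge weakly to $\eta_\pm f_j$. The limits belong to $L^2$, with norms bounded uniformly in $j$. The equation $Xf=0$ now reads
\[
\eta_+f_{j-1}=-\eta_-f_{j+1}.
\]
Since $YX=i(\eta_+^2-\eta_-^2)$, for $u\in\mD$ we have
\begin{align*}
\langle YXu,f_j\rangle
&=-i\langle\eta_+u_{j-2},\eta_-f_j\rangle+i\langle\eta_-u_{j+2},\eta_+f_j\rangle\\
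&=i\,\mE_{j-2}(u,f)-i\,\mE_{j+2}(u,f).
\end{align*}
For fixed $u$, the uniform bound on $\eta_\pm f_j$ implies that $\mE_j(u,f)\to0$ as $j\to\infty$. Summing over $j=3,7,11,\dots$ therefore gives
\[
\langle YXu,w\rangle=i\,\mE_1(u,f).
\]
Take $u=u^{(n)}$. The left-hand side tends to $0$, while $\mE_1(u^{(n)},f)$ tends to both $\|\eta_+f_1\|^2$ and $\|\eta_-f_1\|^2$. Hence $\eta_\pm f_1=0$.

In a chart, $2\pi f_1=(J_1-iJ_2)e^{i\theta}$, where $J_1,J_2$ are the components of $J$. So $J$ is locally constant on $S$. In a chart across a flat side, $J$ is symmetric under the reflection in that side, because both sheets carry the same function. Being constant, it is parallel to the side. \qed

\section{Extensions}
\label{sec-ext}

Call $\omega\in\Omega$ \emph{obstructing} if no LT with a cell of type $\omega$ has a lane. For example, suppose that scatterers are always pairwise disjoint and interior to their cells. Then every cell containing a scatterer is obstructing, and so is every cell if $\tu$ is not a strip. We shall use the averaged transmission
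\[
\aTr_L(\ell):=\int_0^1\Tr_\ell(a,a+L)\,da ,
\]
which depends on finitely many cells.

\subsubsection*{From almost every tube to every tube}

The next argument resembles the use of right limits in the spectral theory of Jacobi matrices \cite{re}.

\begin{theorem}\label{thm-every}
Let $\Omega$ be a compact metric space on which \emph{(B2)} holds and $K$ is bounded. Suppose that the number of scatterers is locally constant and that each scatterer depends continuously on $\omega$ in the Hausdorff metric. Let $\Omega_*$ be a closed set of obstructing cells. Then every $\ell\in\Omega^\Z$ in which the cells of $\Omega_*$ have positive upper density, on each of the two half-lines, is recurrent. If $\Omega_*=\Omega$, then $\aTr_L\to0$ uniformly on $\Omega^\Z$ as $L\to\infty$.
\end{theorem}

\proof First, $\aTr_L$ is continuous. It is the integral of $\max(\cos\theta,0)$ over the vectors $(q,\theta)$, with $q\in\ta_\ell$ and $0\le\chi(q)<1$, that leave the slab $\chi(q)<\chi<\chi(q)+L$ on the right. Let $\ell^{(j)}\to\ell$. Almost every such initial vector is non-singular in all these tables, and in $\ta_\ell$ it leaves its slab transversally after finitely many regular collisions. Hausdorff convergence of convex sets implies convergence of the corresponding collision points and normals. So the integrands converge almost everywhere.

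Now suppose that $\Tr_\ell(a,+\infty)=c>0$. By (\ref{mono}), $\aTr_L(\sigma^n\ell)\ge c$ for all $L$ and all $n>a$. Let $\Pi$ be a weak limit of the measures $N^{-1}\sum_{n=1}^N\delta_{\sigma^n\ell}$, along a subsequence that realizes the upper density. Then $\Pi$ satisfies (B1)--(B3), and it gives positive probability to the event that the zeroth cell is in $\Omega_*$. On this event, Theorem \ref{thm-main} and (\ref{crit}) give $\aTr_L\to0$ almost surely. But $\aTr_L\ge c$ on the support of $\Pi$, a contradiction.

The left end is treated in the same way, and (\ref{crit}) yields recurrence. The last assertion follows from Dini's theorem. \qed

The continuity and boundedness assumptions are automatic when $\Omega$ is finite.

\subsubsection*{Independent cells}

\begin{corollary}\label{cor-iid}
Assume \emph{(B2)}. Suppose that the $\ell_n$ are independent and identically distributed, and belong with positive probability to a measurable set $\Omega_*$ of obstructing cells. Then almost every LT is recurrent, even if \emph{(B3)} fails.
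\end{corollary}

\proof Choose $j$ so that $\Omega_*\cap\{K\le j\}$ has positive probability, and condition every cell on this set. Theorem \ref{thm-main} applies to the conditioned law. Hence, for each $\eps>0$, there is $L$ such that $\aTr_L<\eps$ with positive probability. This event involves finitely many cells, so it has positive probability under the original law too. Its translates then occur infinitely often on both sides, almost surely. Apply (\ref{mono}) and (\ref{crit}). \qed

\subsubsection*{A transient tube}

\begin{theorem}\label{thm-counter}
There is an ergodic law satisfying \emph{(B1)} and \emph{(B2)} for which almost no LT is recurrent, although almost every table is connected and has no lane. Each cell is a rectangle containing a finite, non-empty family of disjoint convex polygons.
\end{theorem}

We use a theorem of Angel, Burdzy and Sheffield \cite[Thm.~2.3]{abs}. Consider the downward vectors based on a horizontal line, with the flux measure. Take any Markov kernel on them that fixes the base point and is symmetric with respect to the flux. The theorem provides, for each $n$, a system of mirrors within distance $1/n$ below the line, with these properties.
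\begin{itemize}
\item The mirrors form a locally finite union of compact $C^3$ arcs, which meet only at their endpoints and without cusps.
\item Almost every ray returns to the line after finitely many reflections.
\item As $n\to\infty$, the joint distribution of the entering vector and the reversed exiting vector converges weakly to the one given by the kernel.
\end{itemize}

For convenience we rescale, so that $C_0=[0,2]\times[-1,2]$ and $\tau$ is the translation by $2$. The flux of a set of vectors is denoted by $|\cdot|$.

\begin{lemma}\label{lem-adapt}
There is a set $E_0$ of vectors entering $C_0$ from the left, with $|E_0|>0$, that has the following property. Let $E,E'\subset E_0$ be measurable with $|E|=|E'|\ge|E_0|/2$, and let $\eps>0$. Then there is a finite, non-empty family of disjoint convex polygons in the interior of $C_0$ for which all of $E$, except for flux $\eps$, crosses the cell and leaves it through $\tau E'$.
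\end{lemma}

\proof Let $E_0$ consist of the vectors with height within $w$ of $1/2$ and direction within $w^2$ of $-\pi/4$, where $w$ is small. Then $|E_0|$ is of order $w^3$. The rays of $E$ meet the segment $I_1:=[\frac14,\frac34]\times\{0\}$, with a flux density $g_1\le2w^2$. The backward rays of $\tau E'$ meet $I_2:=[\frac54,\frac74]\times\{1\}$, with a flux density $g_2\le2w^2$.

The rays from $I_1$ to $I_2$ have flux $m(s,s')\,ds\,ds'$, where $s,s'$ are the abscissas of their endpoints and $m$ is bounded away from $0$. So, for $w$ small enough,
\[
\varrho(s,s'):=\frac{g_1(s)\,g_2(s')}{|E|\,m(s,s')}\le1 .
\]
Let $B$ be the set of those rays for which the fractional part of $N(s+s')$ is less than $\varrho(s,s')$. As $N\to\infty$, the flux densities of $B$ on $I_1$ and $I_2$ converge in $L^1$ to $g_1$ and $g_2$.

Fix $N$ large. Up to a small total loss, we can choose at each point of $I_1$ two sets of equal flux: one of incoming directions of $E$, and one of reversed directions of $B$. They are disjoint. The kernel that sends each of them uniformly onto the other, and fixes all remaining directions, is symmetric. By the quoted theorem, there are mirrors just below the line of $I_1$ that send nearly all of $E$ into $B$. (Weak convergence suffices for measurable sets, since the marginals are fixed.) In the same way, mirrors just above the line of $I_2$ send nearly all of $B$ to $\tau E'$.

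The rays that cross a given vertical line inside a layer of thickness $1/n$ have flux $O(1/n)$. So, with a further small loss, we may erase the mirrors outside $\frac18\le\chi\le\frac{15}8$. Finitely many arcs remain.

Inscribe in these arcs polygonal lines with edges of length about $\rho$. Shorten each edge by $\rho^2$ at both ends, and thicken it to a rectangle of width $\rho^3$. For small $\rho$ the rectangles are disjoint. The gaps and the short sides have total length $O(\rho)$, so they are met by rays of total flux $O(\rho)$. The other rays follow their former trajectories more and more closely as $\rho\to0$. Thus the exit maps converge in measure. As they preserve flux, the conclusion holds for small $\rho$. \qed

\proofof{Theorem \ref{thm-counter}} We construct cells $a_k$ and words $B_k$, with $B_0$ empty and
\[
B_k:=B_{k-1}\,a_k\,B_{k-1}.
\]
The word $B_k$ will transmit a set $E_k\subset E_0$ onto a translate of a set $E'_k\subset E_0$. We start with $E'_0=E_0$.

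By Lemma \ref{lem-adapt}, choose $a_k$ so that it carries $E'_{k-1}$ into the translate of $E_{k-1}$, with a loss of at most $2^{-k-1}|E_0|$. Then $B_k$ transmits all of $E_{k-1}$ except for this loss. Inductively, $|E_k|=|E'_k|\ge|E_0|/2$ for every $k$.

Let $z$ be a Haar-distributed $2$-adic integer. Put $\ell_n:=a_{k+1}$, where $k$ is the $2$-adic valuation of $z+n$. This process is a factor of the odometer, so it is stationary and ergodic. Almost surely, every finite piece of $\ell$ lies inside an occurrence of some $B_k$. By (\ref{mono}), $\Tr_\ell(a,b)\ge|E_0|/2$ for all $a<b$. By (\ref{crit}), $\ell$ is not recurrent. \qed

\end{document}
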